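# Integrable long-range deformations of Heisenberg spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the perturbative long-range deformations of two integrable spin chains. For the $\mathfrak{gl}(N)$ Heisenberg chain we prove that every invariant deformation of the Hamiltonian which commutes with a deformation of the first higher charge is generated by boost, bilocal and local transformations and by redefinitions of the charges. This shows, for all $N$ and to all orders, that the family proposed by Beisert and Klose and constructed by Bargheer, Beisert and Loebbert is complete. For the XXZ chain with $\Delta\neq0,\pm\frac12$ we prove the same for deformations that preserve the magnetization, with the anisotropy as one more modulus. Both results follow from the computation of a cohomology group of local lattice operators, which turns out to be determined by the sectors with at most two magnons.

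## 1. Introduction

A quantum spin chain is a lattice system whose Hamiltonian is the sum of the translates of a finitely supported operator. The basic integrable example is the $\mathfrak{gl}(N)$ Heisenberg chain
$$H=\sum_{x\in\mathbb Z}(P_{x,x+1}-1),$$
where $P_{x,x+1}$ exchanges two neighbouring copies of $\mathbb C^N$. It commutes with
$$Q=\sum_{x\in\mathbb Z}[P_{x,x+1},P_{x+1,x+2}],$$
the first of an infinite sequence of higher local charges. An *integrable long-range deformation* is a pair of commuting formal series
$$H(\lambda)=H+\lambda H^{(1)}+\cdots,\qquad Q(\lambda)=Q+\lambda Q^{(1)}+\cdots$$
whose coefficients are translation invariant and of finite range. The range may grow with the order.

Such deformations appeared as dilatation operators of planar gauge theories [4]. They are the lattice counterpart of $T\bar T$ deformations [12], and they describe weak breaking of integrability [17]. Beisert and Klose [3] computed the general $\mathfrak{gl}(N)$-invariant deformation in the first four orders, and proposed its moduli and Bethe equations to all orders. Bargheer, Beisert and Loebbert [1] constructed chains with these moduli to all orders, using boost and bilocal operators. The XXZ chain was studied along the same lines in [2].

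The other half of this picture is the claim that no further deformations exist. To our knowledge it has been tested only by explicit computation at bounded range. A related expectation is that one higher charge forces the existence of all the others [7]. Hokkyo [8] proved a result of this kind for nearest-neighbour chains, but long-range chains lie outside its scope.

In this paper we prove both statements for deformations of the $\mathfrak{gl}(N)$ and XXZ chains. Theorems 5 and 11 give bases of the spaces of first-order deformations, with no bound on the range. Theorem 13 gives the classification to all orders.

The strategy has a parallel in the work of Casati and Valeri [6] on the Toda lattice. They describe deformations of a lattice Poisson bracket by a complex of densities modulo shifts. They filter the densities and contract every layer but the lowest, so that the cohomology is concentrated in a small sector where it can be computed. Like them we work with densities modulo shifts, here in the Koszul complex of the pair $(H,Q)$. We filter by the number of magnons and by their distances, and division by a leading symbol plays a role similar to that of their homotopy operator. Everything above two magnons is contracted in this way. The remaining data are dispersion relations and a two-body phase shift. The new constraint on them comes from the bound state of momentum $\pi$.

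Several other ingredients have precedents. Coprime symbols are used in the classification of integrable PDEs [13], and terms of longest range in proofs of non-integrability [14]. We use the perturbative Bethe ansatz of [16], and we prove a first-order lattice version of Parke's principle [10] that two conserved charges force factorized scattering.

The paper is organized as follows. In Section 2 we introduce local operators, the charges and the deformation complex. In Section 3 we reduce the problem to two magnons. Sections 4 and 5 compute the cohomology of the XXZ and $\mathfrak{gl}(N)$ chains. In Section 6 we pass to all orders.

## 2. Local operators and conserved charges

### 2.1. The space of local operators

Each site $x\in\mathbb Z$ carries $\mathbb C^N$, with basis $|0\rangle,\dots,|N-1\rangle$. A site in the state $|0\rangle$ is empty. Otherwise it holds a *magnon*, with flavour in $U=\operatorname{span}(|1\rangle,\dots,|N-1\rangle)$. Let $a^\dagger_\alpha(x)=|\alpha\rangle\langle0|$ and $a_\alpha(x)=|0\rangle\langle\alpha|$ act at $x$, and let $\mathcal A_k$ be spanned by the monomials
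$$\prod_{x\in X}a^\dagger_{\alpha_x}(x)\prod_{y\in Y}a_{\beta_y}(y),\qquad |X|=|Y|=k.\tag{2.1}$$
Together with the identity, these monomials form a basis of the finitely supported operators that preserve the number of magnons. The *range* of (2.1) is the diameter of $X\cup Y$. The range of a linear combination is the largest range that occurs in it.

With $\mathcal A=\bigoplus_{k\geq1}\mathcal A_k$ and $\mathcal S$ the shift, we put
$$\mathcal F=\mathcal A/(\mathcal S-1)\mathcal A=\bigoplus_{k\geq1}\mathcal F_k .$$
We identify the class $\int f$ with the operator $\sum_xf(x)$, where $f(x)=\mathcal S^xf$. It acts on *wave functions*, that is, on arbitrary $U^{\otimes k}$-valued functions $\Psi(x_1<\dots<x_k)$. Each value of the result is a finite sum. The commutator makes $\mathcal F$ a Lie algebra. The ideal $\mathcal F_{\geq k}$ consists of the operators that vanish on fewer than $k$ magnons.

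A wave function has *momentum* $s$ if it has the form $s^{x_1}u(g_1,\dots,g_{k-1})$, where $g_i=x_{i+1}-x_i\geq1$ are the gaps. Elements of $\mathcal F$ act on $u$ by banded matrices over $\mathbb C[s^{\pm1}]$. In the $k$-magnon sector this identifies $\mathcal F_k$ with the space of *finite matrices*, those with finitely many nonzero entries. For $k=1$, an operator $O$ multiplies $z^x$ by a Laurent polynomial $f_O(z)$, its *symbol*. All our symbols will be scalar.

Let $G=SU(N)$. The $G$-invariant elements of $\mathcal F$ form a subalgebra $\mathcal F^G$, spanned by the $\int(\sigma-1)$ with $\sigma$ a finite permutation of the sites. Averaging over $G$ and discarding multiples of the identity gives a projection $\mathcal F\to\mathcal F^G$.

### 2.2. The charges

Let $n_x$ be the number of magnons at $x$. We consider $H=\sum_xh_x$ in two cases:
$$\begin{aligned}\text{XXZ }(N=2):&\quad h_x=a^\dagger(x)a(x+1)+a^\dagger(x+1)a(x)-\Delta(n_x-n_{x+1})^2,\\ \mathfrak{gl}(N):&\quad h_x=P_{x,x+1}-1.\end{aligned}$$
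They agree for $N=2$ and $\Delta=1$, and in the second case we always set $\Delta=1$. Define
$$Q_1=\sum_xn_x,\qquad Q_2=H,\qquad Q_{m+1}=\Big[Q_m,\sum_xx\,h_x\Big]\quad(m\geq2).$$
We use the classical fact that the $Q_m$ belong to $\mathcal F$ and commute pairwise [15, 18]. We write $Q=Q_3=\sum_x[h_x,h_{x+1}]$. The symbols of the charges are
$$q_1=1,\qquad q_2=z+z^{-1}-2\Delta,\qquad q_{m+1}=q_2\,zq_m' .$$
In particular $q_3=z^2-z^{-2}-2\Delta(z-z^{-1})$. The extreme powers in $q_m$ are $z^{m-1}$ and $z^{1-m}$, both with nonzero coefficient. We denote by $\mathcal Q$ the span of the $q_m$.

### 2.3. The deformation complex

Consider the complex
$$\mathcal F\xrightarrow{d_0}\mathcal F\oplus\mathcal F\xrightarrow{d_1}\mathcal F,\qquad d_0Y=([H,Y],[Q,Y]),\qquad d_1(V,W)=[Q,V]-[H,W].$$
The pair $(V,W)$ is a cocycle exactly when $H+\lambda V$ and $Q+\lambda W$ commute modulo $\lambda^2$. Coboundaries are local similarity transformations. We write $\mathcal H^1(\mathcal F)$ for the middle cohomology, and $\mathcal H^1(\mathcal F^G)$ for that of the invariant subcomplex.

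Fix a linear choice of densities for the elements of $\mathcal F$, invariant on $\mathcal F^G$, and let $\rho_r$ be the density of $Q_r$. Since the charges commute, $[Q_m,\rho_r]=(\mathcal S-1)j_{mr}$ for some $j_{mr}\in\mathcal A$. The *boost* and *bilocal* operators of [1] are
$$B_r=\sum_xx\,\rho_r(x),\qquad B_{rl}=\sum_{x<y}\rho_r(x)\rho_l(y).$$
They act on wave functions, and telescoping gives
$$[Q_m,B_r]=-\int j_{mr},\qquad [Q_m,B_{rl}]=\int\big(j_{mr}\rho_l-\rho_r\,\mathcal Sj_{ml}\big).\tag{2.2}$$
Hence $\beta_r=d_0B_r$ and $\beta_{rl}=d_0B_{rl}$ are cocycles of $\mathcal F$. Another choice of densities changes them by coboundaries. The symbols of $\beta_r$ are $(q_r\,zq_2',\ q_r\,zq_3')$. Those of $\beta_{rl}$ vanish, because $B_{rl}$ has constant coefficients on one magnon.

## 3. Reduction to two magnons

### 3.1. Three or more magnons

**Lemma 1.** *Let $k\geq3$, and let $V,W$ be finite matrices in the $k$-magnon sector with $[Q,V]=[H,W]$. Then $V=[H,Y]$ and $W=[Q,Y]$ for a finite matrix $Y$.*

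*Proof.* Encode the matrix unit with row $g$ and column $g'$ by the monomial $\prod_i\mu_i^{g_i-1}\mu_i'^{\,g_i'-1}$. Finite matrices become polynomials in $\mu,\mu'$ over $\mathbb C[s^{\pm1}]$, with values in $\operatorname{End}U^{\otimes k}$. We filter them by total degree, and put
$$\xi=s\mu_1,\qquad\eta=\mu_{k-1},\qquad\xi'=s^{-1}\mu_1',\qquad\eta'=\mu_{k-1}' .$$
The operator $H$ increases $x_k-x_1$ by at most one, and $Q$ by at most two. The maximum is attained only when an outermost magnon hops outwards, and this leaves the flavours unchanged. So the leading parts of $\operatorname{ad}H$ and $\operatorname{ad}Q$ are multiplication by
$$\xi+\eta-\xi'-\eta'\qquad\text{and}\qquad\xi^2-\eta^2+\xi'^2-\eta'^2 .$$
For $k\geq3$ the four variables are independent, so these polynomials are coprime. The leading part of $V$ is therefore divisible by the first one, and subtracting a coboundary lowers the degree of $V$. After finitely many steps $V=0$. Then $[H,W]=0$, which forces $W=0$. ∎

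The same leading term, $\xi+\eta$, shows that $H-E$ is injective on finitely supported functions of two or more gaps, over any field and for any scalar $E$.

**Lemma 2.** *Let $k\geq2$ and let $0\neq Y\in\mathcal F_k$ have range $r$. Then the component of $[H,Y]$ in $\mathcal F_k$ has range $r+1$.*

*Proof.* Call $|\min X-\min Y|$ the overhang of the monomial (2.1). Let $o$ be the largest overhang among the monomials of $Y$ of range $r$. Terms of range $r+1$ arise from these monomials by moving an outermost point outwards. A move to the right preserves the overhang, since $k\geq2$. A move to the left increases it by one, and the original monomial can be recovered from the result. So the terms of range $r+1$ and overhang $o+1$ do not cancel. ∎

**Proposition 3.** *Every cocycle with entries in $\mathcal F_{\geq3}$ is a coboundary.*

*Proof.* Let $V,W\in\mathcal F_{\geq k}$ with $k\geq3$, and let $V$ have range at most $r$. Lemma 1 gives $Y\in\mathcal F_k$ such that $(V,W)-d_0Y$ has entries in $\mathcal F_{\geq k+1}$. By Lemma 2 the range of $Y$ is at most $r-1$, so $V-[H,Y]$ still has range at most $r$. A monomial in $\mathcal F_k$ has range at least $k-1$, so the iteration ends with $V=0$. Then $W=0$, by Lemma 2 applied to its lowest component. ∎

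### 3.2. The two-magnon sector

Let $N=2$, $t=1+s$ and $R=\mathbb C[s^{\pm1},t^{-1}]$. On functions of the gap $g\geq1$ we have
$$\hat H:=H+4\Delta=tJ+2\Delta e,\qquad (Ju)(g)=s^{-1}u(g+1)+u(g-1),\tag{3.1}$$
where $u(0)=0$ and $e$ is the projection on $g=1$. Since $\hat H$ is tridiagonal with invertible off-diagonal entries, the $\hat H^ie\hat H^j$ form a basis of the finite matrices over $R$. These matrices are thus polynomials in two variables, and $\operatorname{ad}H$ multiplies them by the difference of the variables. In particular $\operatorname{ad}H$ is injective on them.

Put $s=z_1z_2$ and $\kappa_{ij}=1+z_iz_j-2\Delta z_i$. The column $u$ and the row $u'$ given by
$$u(g)=\kappa_{12}z_2^g-\kappa_{21}z_1^g,\qquad u'(g)=s^{-g}u(g)$$
are eigenvectors of $\hat H$, with eigenvalue $\hat E=t(z_1+z_2)/s$. We write $\psi_{12}=s^{x_1}u(g)$.

For a Laurent polynomial $f$, let $G_f\in R[\hat H]$ be the operator with eigenvalue $f(z_1)+f(z_2)$. If $O\in\mathcal F$ has symbol $f$, then $O-G_f$ is a finite matrix, since the two operators agree at large gaps. For $O=Q_m$ this matrix commutes with $H$, so $Q_m=G_{q_m}$. In particular
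$$Q=\frac{s-1}{t}\big(\hat H^2-2\Delta\hat H\big)+2s^{-1}-2s.\tag{3.2}$$
It follows that $[Q,V]=[H,V^\sharp]$, where $V^\sharp=\frac{s-1}{t}(\hat HV+V\hat H-2\Delta V)$. By injectivity of $\operatorname{ad}H$, a cocycle with $f_V=0$ satisfies, on two magnons,
$$W=G_{f_W}+V^\sharp.\tag{3.3}$$

### 3.3. Three-magnon eigenfunctions

Let $K=\mathbb C(z_1,z_2,z_3)$, and put
$$S=z_1z_2z_3,\qquad E=\sum_iq_2(z_i),\qquad q=\sum_iq_3(z_i).$$
These elements are algebraically independent, because $1,zq_2',zq_3'$ are linearly independent. For $N=2$, Bethe's eigenfunction of $H$ with eigenvalue $E$ is [5]
$$\Psi=\sum\kappa_{ic}\kappa_{jc}\,\psi_{ij}(x_1,x_2)z_c^{x_3}=\sum\kappa_{ci}\kappa_{cj}\,z_c^{x_1}\psi_{ij}(x_2,x_3),\tag{3.4}$$
with sums over the cyclic permutations $(i,j,c)$ of $(1,2,3)$. By (3.2), $(Q-q)\Psi$ vanishes as soon as one gap is large. It is killed by $H-E$, so it is zero.

**Lemma 4.** *Let $r,r'$ be three-magnon wave functions over $K$ of momentum $S$, with $(Q-q)r=(H-E)r'$. Then $r=(H-E)\chi$ and $r'=(Q-q)\chi$ for some $\chi$. If $r$ and $r'$ have finite support in the gaps, $\chi$ can be chosen with finite support.*

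*Proof.* Write the finite matrices as $M\otimes M'$ over $\mathbb C[s^{\pm1}]$, where $M$ and $M'$ consist of the finitely supported columns and rows. The ring $T=\mathbb C[S^{\pm1},E,q]\subset K$ acts on $M'$ through right multiplication by $s,H,Q$. The complex of Lemma 1 is $T$-linear, and $K$ is flat over $T$. Moreover $M'\otimes_TK\neq0$, since pairing with (3.4), in a single flavour, is a nonzero $T$-linear map $M'\to K$.

Tensoring with $K$ therefore gives a nonempty direct sum of copies of the Koszul complex of $(H-E,Q-q)$ on $M\otimes K$. This complex is then exact in the middle, which is the claim for finite support. Transposition sends $(H,Q,s)$ to $(H,-Q,s^{-1})$, so the substitution $z_i\mapsto z_i^{-1}$ gives the same exactness for rows. Dualizing over $K$ gives it for arbitrary wave functions. ∎

## 4. The cohomology of the XXZ chain

In this section $N=2$.

**Theorem 5.** *Let $\Delta\in\mathbb C\setminus\{0,\pm\frac12\}$. A basis of $\mathcal H^1(\mathcal F)$ is given by the classes of*
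$$(Q_r,0),\ (0,Q_r)\ \ (r\geq1),\qquad\beta_r\ \ (r\geq1,\ r\neq2),\qquad\beta_{rl}\ \ (1\leq r<l),\qquad(\partial_\Delta H,\partial_\Delta Q).$$

The proof has two parts. We first use the bound state to control the symbols of a cocycle. We then attach a phase shift to a cocycle with vanishing symbols, and determine which phase shifts can occur.

### 4.1. The bound state

Let $\Gamma$ be the curve $\kappa_{21}=0$, parametrized by $s$:
$$z_2=\zeta:=\frac{t}{2\Delta},\qquad z_1=\frac s\zeta,\qquad z_1+z_2^{-1}=2\Delta .$$
On $\Gamma$ the eigenvectors $u,u'$ are proportional to $b(g)=\zeta^{g-1}$ and $b'(g)=(\zeta/s)^{g-1}$, and $\hat E=2\Delta+t^2/(2\Delta s)$.

For a banded matrix $O$, put $\langle O\rangle=b'Ob/b'b\in\mathbb C((t))$, the sums being $t$-adically convergent. This is regular at $t=0$ when $O\in\mathcal F$. Moreover
$$\langle V^\sharp\rangle=\Big(-\frac{4\Delta}{t}+O(1)\Big)\langle V\rangle.\tag{4.1}$$
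Let $\operatorname{Pol}f\in t^{-1}\mathbb C[t^{-1}]$ be the polar part of $\langle G_f\rangle=\big(f(z_1)+f(z_2)\big)|_\Gamma$.

**Lemma 6.** *The map $\operatorname{Pol}$ is surjective, with kernel $\mathcal Q$. The elements $\operatorname{Pol}(q_r\,zq_2')$, $r\neq2$, form a basis of $t^{-1}\mathbb C[t^{-1}]$.*

*Proof.* As $t\to0$ we have $z_1\sim-2\Delta/t$ and $z_2=t/(2\Delta)$. So $\operatorname{Pol}z^{-m}$ has order exactly $m$, and the kernel of $\operatorname{Pol}$ on $\operatorname{span}(z^{-m},\dots,z^m)$ has dimension $m+1$. This kernel contains $q_1,\dots,q_{m+1}$, because $G_{q_r}=Q_r$.

Put $v=zq_2'=z-z^{-1}$. Then $\operatorname{Pol}v=-4\Delta/t$. For $r\geq3$ write
$$(q_rv)(z_1)+(q_rv)(z_2)=q_r(z_1)\big(v(z_1)-v(z_2)\big)+\big(q_r(z_1)+q_r(z_2)\big)v(z_2).$$
Since $v(z_1)-v(z_2)=2\Delta+O(t)$, the first term has a pole of order $r-1\geq2$. The second has at most a simple pole. ∎

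### 4.2. The phase shift

Let $(V,W)$ be a cocycle with entries in $\mathcal F_{\geq2}$. Let $\delta u$ solve $(\hat H-\hat E)\delta u=-Vu$ with $\delta u(1)=0$. It is antisymmetric in $z_1,z_2$, and for large $g$
$$\delta u(g)=\delta\kappa_{12}\,z_2^g-\delta\kappa_{21}\,z_1^g .$$
Here $\delta\kappa_{ij}=\delta\kappa(z_i,z_j)$ is a Laurent polynomial divided by powers of $1+z_iz_j$ and $z_i-z_j$. By (3.2) and (3.3), $u+\lambda\delta u$ is, modulo $\lambda^2$, a joint eigenvector of $H+\lambda V$ and $Q+\lambda W$ with undeformed eigenvalues. We define the *phase shift*
$$\Theta(z_1,z_2)=\frac{\delta\kappa_{12}}{\kappa_{12}}-\frac{\delta\kappa_{21}}{\kappa_{21}} .$$
It is linear in the cocycle, and it is unchanged if a multiple of $u$ is added to $\delta u$.

If $V=[H,X]$, we may use $-Xu$ in place of $\delta u$. For $X\in\mathcal F$ this gives $\Theta=0$. At large gaps, $B_{rl}$ multiplies $z_1^{x_1}z_2^{x_2}$ by $q_r(z_1)q_l(z_2)$ plus a symmetric function. Hence the phase shift of $\beta_{rl}$ is
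$$q_l(z_1)q_r(z_2)-q_r(z_1)q_l(z_2).\tag{4.2}$$

**Lemma 7.** *We have $\Theta=(z_1-z_2)P/(\kappa_{12}\kappa_{21})$ for a symmetric Laurent polynomial $P$. The restriction $p=P|_\Gamma$ equals $2\Delta\,\delta\kappa_{21}|_\Gamma$ and is $O(t^2)$.*

*Proof.* Pair the equation for $\delta u$ with $u'$ and sum over $g\leq n$. The left side telescopes to $ts^{-n-1}\big(u(n)\delta u(n+1)-u(n+1)\delta u(n)\big)$. For large $n$ we obtain
$$ts^{-1}(z_1-z_2)\kappa_{12}\kappa_{21}\Theta=-u'Vu.\tag{4.3}$$
The right side is $(z_1-z_2)^2$ times a symmetric Laurent polynomial. It is divisible by $t$, because by (3.3)
$$u'Wu=(s-1)\Big(\frac{2(z_1+z_2)}{s}-\frac{2\Delta}{t}\Big)u'Vu$$
is a Laurent polynomial. This proves the first claim.

On $\Gamma$ we have $\kappa_{12}=2\Delta(z_2-z_1)$. Hence the definition of $\Theta$ gives $p=2\Delta\,\delta\kappa_{21}$, and (4.3) gives $p=-t\,b'Vb$. Finally $\langle V^\sharp\rangle=\langle W\rangle$ is regular, so $b'Vb=O(t)$ by (4.1). ∎

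The next proposition is the main constraint. It is obtained by scattering a third magnon on the bound state.

**Proposition 8.** *The restriction of $\Theta(z_1,w)+\Theta(z_2,w)$ to $\Gamma$ lies in $\mathbb C(w)[[t]]$.*

*Proof.* We work modulo $\lambda^2$. Write $\kappa^\lambda=\kappa+\lambda\delta\kappa$, and let $\psi^\lambda_{ij}$ be the deformed two-magnon eigenfunctions.

*Step 1: a deformed eigenfunction.* Let $\Psi_R$ and $\Psi_L$ be the two expressions in (3.4), with $\kappa,\psi$ replaced by $\kappa^\lambda,\psi^\lambda$. There is a sum $\Psi_\infty$ of six plane waves such that $\Psi_R=\Psi_\infty$ for large $g_1$, and $\Psi_L=\Psi_\infty$ for large $g_2$. So $\Psi^0=\Psi_R+\Psi_L-\Psi_\infty$ equals $\Psi_R$ for large $g_2$, equals $\Psi_L$ for large $g_1$, and reduces to $\Psi$ modulo $\lambda$. It follows that
$$(H+\lambda V-E)\Psi^0=\lambda r,\qquad(Q+\lambda W-q)\Psi^0=\lambda r',$$
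with $r,r'$ of finite support. The deformed operators commute, so $(Q-q)r=(H-E)r'$. Lemma 4 gives a finitely supported $\chi$ with $r=(H-E)\chi$.

Let $\mathcal O\subset K$ be the local ring of the divisor $\kappa_{21}=0$. The values of $\Psi^0$ and $r$ are regular along this divisor. So are those of $\chi$, since otherwise its leading polar coefficient would be a finitely supported eigenfunction of $H$ over the residue field. Thus $\Psi^\lambda=\Psi^0-\lambda\chi$ is an eigenfunction of $H+\lambda V$ with values in $\mathcal O[\lambda]/(\lambda^2)$.

*Step 2: specialization.* Keep $s=z_1z_2$ and $w=z_3$ fixed, and substitute
$$z_2=\zeta+\lambda\,\delta\zeta,\qquad\delta\zeta=p/(4\Delta^2).$$
By Lemma 7 this makes $\kappa^\lambda_{21}=0$. Call an element of $\mathbb C(w)((t))$ *integral* if it has no pole. Then $\delta\zeta/\zeta$ is integral. So is the specialized eigenvalue $E+\lambda\delta E$, because $z_2\partial_{z_2}E=-2\Delta+t^2/(2\Delta s)$ on $\Gamma$.

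The function $\psi^\lambda_{12}$ becomes a multiple of $s^{x_1}b^\lambda(g)$, where $b^\lambda=b+\lambda\delta b$ and $\delta b(1)=0$. The sequence $\delta b(g)$ tends to zero $t$-adically, and $(\hat H-\hat E)\delta b=-(V-\delta E)b$ is integral. At $t=0$ we have $\hat H-\hat E=2\Delta(e-1)$, which is invertible on $g\geq2$. Hence $\delta b$ is integral.

In each of $\Psi_R$ and $\Psi_L$, one of the three terms now vanishes. Recall that $s$ and $w$ are units, while $z_2$ and $z_1^{-1}$ have order one in $t$. After dividing $\Psi^\lambda$ by a constant, we get
$$\begin{aligned}\Psi^\lambda&=s^{x_1}b^\lambda(g_1)w^{x_3}+O(t^{g_2-C})&&\text{for large }g_2,\\ \Psi^\lambda&=T^\lambda w^{x_1}s^{x_2}b^\lambda(g_2)+O(t^{g_1-C})&&\text{for large }g_1,\end{aligned}\tag{4.4}$$
uniformly in the other gap. Here $C$ is a constant and
$$T^\lambda=T+\lambda\delta T=\frac{\kappa_{31}^\lambda\kappa_{32}^\lambda}{\kappa_{13}^\lambda\kappa_{23}^\lambda}.$$
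The element $T$ is a unit, with value $w(1-2\Delta w)/(w-2\Delta)$ at $t=0$.

*Step 3: integrality.* We show that $\Psi^\lambda$ is integral. Let $\Phi$ be first its coefficient of $\lambda^0$, and then its coefficient of $\lambda^1$. In each case $(H-E)\Phi$ is integral, and by (4.4) the pole orders of $\Phi$ are bounded.

Suppose that the largest pole order is positive, and let $\phi\neq0$ be the leading polar coefficient. It has momentum $-w$, and
$$H\phi=(w+w^{-1}-4\Delta)\phi .$$
By (4.4), $\phi$ vanishes for large $g_2$. It also vanishes when $g_1$ is large and $g_2\geq2$. Indeed, the pole order of $\delta T$ is at most that of $\Phi$, as one sees at $g_2=1$, and $b(g_2)=O(t)$ for $g_2\geq2$.

Let $m$ be the largest value of $g_2$ on the support of $\phi$. The eigenvalue equation at $g_2=m+1$ reads
$$\phi(x_1,x_2+1,x_2+1+m)=-\phi(x_1,x_2,x_2+m).$$
So $\phi\neq0$ at $g_2=m$ for every $g_1$, and therefore $m=1$. Thus $\phi$ is a nonzero multiple of $w^{x_1}(-1)^{x_2}$ on $g_2=1$, and zero elsewhere. The equation at three adjacent sites now gives $w^{-1}-2\Delta=w+w^{-1}-4\Delta$. This is impossible, since $w$ is an indeterminate.

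Hence $\delta T$ is integral. On the other hand,
$$\frac{\delta T}{T}=-\Theta(z_1,w)-\Theta(z_2,w)+\frac{\delta\zeta}{\zeta}\,(z_2\partial_{z_2}-z_1\partial_{z_1})\log\frac{\kappa_{31}\kappa_{32}}{\kappa_{13}\kappa_{23}} .$$
The last term is integral, because $z\partial_z\log$ of a rational function is regular at $z=0$ and $z=\infty$. ∎

**Lemma 9.** *The phase shift $\Theta$ is a linear combination of the functions (4.2).*

*Proof.* Regard $\Theta(z,w)$ as a rational function of $z$ over $\mathbb C(w)$. By Proposition 8 and Lemma 6, there are finitely many $c_m\in\mathbb C(w)$ such that
$$\Theta(z,w)-\sum_{m\geq2}c_m(w)q_m(z)$$
is regular at $z=0$ and $z=\infty$. The $c_m$ can be computed linearly from the polar part of $\Theta$ at either point. The denominator of $\Theta$ is
$$D(z,w)=\big(1+z(w-2\Delta)\big)\big(1-2\Delta w+zw\big).$$
The expansion at $z=\infty$ shows that the finite poles of $c_m$ lie in $\{0,2\Delta\}$. The expansion at $z=0$ shows that they lie in $\{0,1/(2\Delta)\}$. Since $4\Delta^2\neq1$, the $c_m$ are Laurent polynomials.

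Therefore $P_1=D\cdot(\Theta-\sum c_mq_m)$ is a Laurent polynomial in $w$, and a polynomial of degree at most two in $z$. On $\Gamma$ we have
$$(z_2-z_1)p=P_1(z_2,z_1),\qquad(z_1-z_2)p=P_1(z_1,z_2).$$
As $s\to\infty$ we have $z_1\to2\Delta$ and $z_2\sim s/(2\Delta)$, so the first identity gives $p=O(s)$. As $s\to0$ we have $z_1\to0$ and $z_2\to1/(2\Delta)$, so the second gives $p=O(1)$. The only other possible pole of $p$ is $t=0$, where $p$ has a double zero by Lemma 7. Hence $p=0$.

Being symmetric, $P$ is then divisible by the coprime polynomials $\kappa_{12}$ and $\kappa_{21}$. So $\Theta$ is a Laurent polynomial. By Proposition 8 it lies in $\mathcal Q$ as a function of its first variable. By antisymmetry it lies in $\Lambda^2\mathcal Q$. ∎

**Lemma 10.** *If $\Theta=0$, then $(V,W)$ is a coboundary.*

*Proof.* By (4.3) we have $u'Vu=0$. So the polynomial in two variables that represents $V$ on two magnons vanishes on the diagonal. Hence $V=[H,Y]$ for a finite matrix $Y$ over $R$, and $W=[Q,Y]$ by (3.3). We have to remove the pole of $Y$ at $t=0$.

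By Lemma 6 there is $O\in\mathcal F_1$ such that $\operatorname{Pol}f_O$ is the polar part of $\langle Y\rangle$. The finite matrix $Z=Y-G_{f_O}+O$ has regular commutators with $H$ and $Q$, and $\langle Z\rangle$ is regular.

Suppose that $Z$ has a pole, with leading coefficient $\bar Z$. By (3.1) and (3.2), at $t=0$ we have
$$\hat H=2\Delta e,\qquad Q=4\Delta(1-e)J(1-e).$$
The matrix $\bar Z$ commutes with both. As in Section 3.2, no nonzero finite matrix commutes with a semi-infinite tridiagonal matrix whose off-diagonal entries are invertible. So $\bar Z$ is a nonzero multiple of $e$. Then $\langle Z\rangle$ has a pole, a contradiction.

Thus $Z\in\mathcal F_2$, and $(V,W)-d_0(Z-O)$ has entries in $\mathcal F_{\geq3}$. Proposition 3 concludes the proof. ∎

### 4.3. Proof of Theorem 5

Let $(V,W)$ be a cocycle. By Lemma 6, subtracting a combination of the $\beta_r$ with $r\neq2$ makes $\operatorname{Pol}f_V=0$. Subtracting a combination of the $(Q_r,0)$ then makes $f_V=0$.

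Now (3.3) and (4.1) show that $\operatorname{Pol}f_W$ is a multiple of $t^{-1}$. The cocycle $(\partial_\Delta H+2Q_1,\partial_\Delta Q)$ has symbols $(0,-2(z-z^{-1}))$. Subtracting a multiple of it and a combination of the $(0,Q_r)$, we obtain $f_W=0$ as well. By Lemma 9 we can then cancel the phase shift with the $\beta_{rl}$. The remainder is a coboundary by Lemma 10.

For independence, note that a coboundary has zero symbols and zero phase shift. Suppose that a combination of the listed cocycles is a coboundary. Then $\operatorname{Pol}f_V$ shows that the coefficients of the $\beta_r$ vanish, and $\operatorname{Pol}f_W$ does the same for $(\partial_\Delta H,\partial_\Delta Q)$. The symbols then eliminate the charges, and (4.2) eliminates the $\beta_{rl}$. ∎

## 5. The cohomology of the $\mathfrak{gl}(N)$ chain

**Theorem 11.** *For the $\mathfrak{gl}(N)$ chain with $N\geq2$, a basis of $\mathcal H^1(\mathcal F^G)$ is given by the classes of*
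$$(Q_r,0),\ (0,Q_r)\ \ (r\geq2),\qquad\beta_r\ \ (r\geq3),\qquad\beta_{rl}\ \ (2\leq r<l).$$

For $N\geq3$ there is a second two-magnon channel, antisymmetric in the flavours. We first show that it carries no moduli of its own.

**Lemma 12.** *Let $N\geq3$. An invariant cocycle which vanishes on the wave functions of a single flavour is a coboundary.*

*Proof.* By invariance, the cocycle lies in $\mathcal F_{\geq2}$ and vanishes on two magnons with flavours in $S^2U$. On $\Lambda^2U$ we have $\hat H=tJ$ and $u(g)=z_2^g-z_1^g$. Formulas (3.2), (3.3) and (4.3) hold there, with $\Delta=1$ and with the factors $\kappa_{ij}$ replaced by $1$. As in Lemma 7, the phase shift $\Theta$ of this channel is a Laurent polynomial. We claim that $\Theta=0$.

Work modulo $\lambda^2$. At large gaps, a deformed two-magnon eigenfunction equals $A_{12}z_1^{x_1}z_2^{x_2}+A_{21}z_2^{x_1}z_1^{x_2}$. The two channels give
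$$A_{21}=-\tfrac{\kappa_{21}}{\kappa_{12}}A_{12}\ \text{ on }S^2U,\qquad A_{21}=-(1-\lambda\Theta)A_{12}\ \text{ on }\Lambda^2U.$$
So $A_{21}$ is an invertible scalar times $(1+\nu_{12}\Pi)A_{12}$, where $\Pi$ exchanges the flavours and
$$\nu_{12}=\frac1{1-z_1}-\frac1{1-z_2}+\lambda\,\delta\nu_{12},\qquad\delta\nu_{12}=\frac{\kappa_{12}\kappa_{21}\Theta(z_1,z_2)}{2(1-z_1)^2(1-z_2)^2}.\tag{5.1}$$

Let $\Psi=\sum_\sigma A_\sigma z_{\sigma1}^{x_1}z_{\sigma2}^{x_2}z_{\sigma3}^{x_3}$ be an undeformed Bethe eigenfunction. The amplitude $A_{123}\in U^{\otimes3}$ can be prescribed arbitrarily [19], and $Q\Psi=q\Psi$ as in Section 3.3. Lemma 4, applied to $(V\Psi,W\Psi)$, extends $\Psi$ to a joint eigenfunction $\Psi^\lambda$ of the deformed operators.

We determine the form of $\Psi^\lambda$ for large $g_2$. There $\Psi$ is a sum of two-magnon eigenfunctions multiplied by $z_c^{x_3}$. Deform these two-magnon eigenfunctions and subtract the result from $\Psi^\lambda$. What remains is $\lambda\phi$, where $\phi$ solves the undeformed eigenvalue equations for large $g_2$.

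Let $y$ be the shift of $x_3$. On $\phi$, the shift of the first two magnons acts as $s=S/y$, and their operators $\hat H$ and $Q$ act as $\hat E=E+4-q_2(y)$ and $q-q_3(y)$. Then (3.2) gives $\pi(y)\phi=0$ for large $g_2$, where
$$\pi(y)=(s-1)(\hat E^2-2\hat E)+(1+s)\big(2s^{-1}-2s+q_3(y)-q\big).$$
The terms in $y^2$ and $y^{-3}$ cancel, so $y^2\pi(y)$ is a polynomial of degree at most three. It is nonzero, because $q$ is transcendental over $\mathbb C(S,E)$, and it vanishes at $z_1,z_2,z_3$. Hence $\phi=\sum_c\phi_c(x_1,x_2)z_c^{x_3}$ for large $g_2$, and each $\phi_c$ is a two-magnon eigenfunction.

The same argument applies for large $g_1$. Thus, when both gaps are large, $\Psi^\lambda$ is a sum of six plane waves whose amplitudes satisfy all the deformed two-magnon relations. The two ways of passing from $A_{123}$ to $A_{321}$ involve the same scalar factors. With $\Pi_i$ the exchange of flavours $i$ and $i+1$, their difference is proportional to
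$$(1+\nu_{23}\Pi_1)(1+\nu_{13}\Pi_2)(1+\nu_{12}\Pi_1)-(1+\nu_{12}\Pi_2)(1+\nu_{13}\Pi_1)(1+\nu_{23}\Pi_2),$$
which equals $(\nu_{12}+\nu_{23}-\nu_{13})(\Pi_1-\Pi_2)$.

Since $\dim U\geq2$ and $A_{123}$ is arbitrary, we get $\delta\nu_{13}=\delta\nu_{12}+\delta\nu_{23}$. Hence $\delta\nu_{12}=\varphi(z_1)-\varphi(z_2)$ for a rational function $\varphi$. By (5.1) this vanishes on $\Gamma$, so $\varphi(2-z^{-1})=\varphi(z)$. The map $z\mapsto2-z^{-1}$ has infinite order. Therefore $\varphi$ is constant and $\Theta=0$.

As in Lemma 10, it follows that $(V,W)=d_0Y$ on $\Lambda^2U$, with $Y$ a finite matrix over $R$. A leading polar coefficient of $Y$ would commute with $Q|_{t=0}=4J$, so $Y$ has no pole. Extended by zero on $S^2U$, it is an element of $\mathcal F_2$. We subtract $d_0Y$ and apply Proposition 3. Averaging over $G$ makes the primitive invariant. ∎

*Proof of Theorem 11.* Let $N=2$. Decompose an invariant cocycle by Theorem 5, and average over $G$. The average of $Q_1$ is zero, and that of $(\partial_\Delta H,\partial_\Delta Q)$ is $(\frac13H,\frac23Q)$.

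Take $\rho_1=n_0$. Both $\rho_1-\frac12$ and, up to an additive constant, $j_{m1}$ are components of $SU(2)$ vectors. So by (2.2) the average of $\beta_1$ is zero, and that of $\beta_{1l}$ is a combination of $\beta_l$, $(Q_l,0)$ and $(0,Q_l)$. Since $\beta_2$ is cohomologous to $(Q_3,Q_4)$, the listed classes span. They are independent by Theorem 5.

Let $N\geq3$. Restriction to a single flavour maps $\mathcal F^G$ onto the corresponding space for $N=2$, because both are spanned by permutations. It sends the listed classes to those for $N=2$, which proves their independence. It also allows us to correct any invariant cocycle, by listed cocycles and a coboundary, so that its restriction vanishes. Lemma 12 then applies. ∎

## 6. Deformations to all orders

We recall the construction of [1]. A *commuting family* is a sequence of pairwise commuting elements $Q_m(\lambda)\in\mathcal F[[\lambda]]$ with $Q_m(0)=Q_m$. An *elementary deformation of order $j\geq1$* is one of the following operations, with $c\in\mathbb C$:

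1. replacing one charge $Q_m(\lambda)$ by $Q_m(\lambda)+c\lambda^jQ_r(\lambda)$;
2. applying the time-one flow of $\partial_\tau Q_m=c\lambda^j[Q_m,X]$, where $X$ is a fixed element of $\mathcal F$, or a boost or bilocal operator built from the charges at time $\tau$.

These operations preserve commuting families [1]. For the flows, this follows by induction on the order in $\lambda$: the right side is local by (2.2) as long as the charges commute, and the flow conjugates all the charges by the same operator on wave functions.

We call a family *standard* if it is obtained from the nearest-neighbour charges by a sequence of elementary deformations, with finitely many of each order. For the XXZ chain, the initial anisotropy may be any series $\Delta(\lambda)\in\Delta+\lambda\mathbb C[[\lambda]]$. For the $\mathfrak{gl}(N)$ chain, we use only the charges with $m\geq2$, and local generators in $\mathcal F^G$.

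**Theorem 13.** *Let $H(\lambda)$ and $Q(\lambda)$ be commuting formal series with $H(0)=H$ and $Q(0)=Q$. Assume one of the following:*

*(a) $H$ is the $\mathfrak{gl}(N)$ Hamiltonian, $N\geq2$, and the coefficients lie in $\mathcal F^G$;*

*(b) $H$ is the XXZ Hamiltonian, $\Delta\neq0,\pm\frac12$, and the coefficients lie in $\mathcal F$.*

*Then $H(\lambda)=Q_2(\lambda)$ and $Q(\lambda)=Q_3(\lambda)$ for a standard family. In particular, all the higher charges admit deformations which commute with $H(\lambda)$, with $Q(\lambda)$ and with each other.*

*Proof.* Suppose that a standard family agrees with the given pair modulo $\lambda^j$. This holds for $j=1$. Both pairs commute, so the coefficient of $\lambda^j$ in their difference is a cocycle. By Theorem 11 or Theorem 5, it is a finite combination of the listed cocycles and a coboundary.

Each term is produced, modulo $\lambda^{j+1}$, by an elementary deformation of order $j$, or by adding $c\lambda^j$ to $\Delta(\lambda)$. We thus obtain a standard family which agrees with the given pair modulo $\lambda^{j+1}$, and with the previous family modulo $\lambda^j$. The sequence of families converges $\lambda$-adically to a standard family. ∎

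**Remark 14.** The asymptotic Bethe equations of the standard families were derived in [1, 2]. Boosts deform the rapidity map, and bilocal operators produce the dressing phase. By Theorem 13, equations of this form describe every deformation of type (a), as proposed in [3], and every deformation of type (b).

## 7. Final remarks

We have shown that boost and bilocal operators, together with the evident moduli, account for all integrable long-range deformations in the two settings above. The vanishing result of Section 3.1 uses only the outward hopping of the outermost magnons. The finer properties of the chain enter through the two- and three-magnon sectors alone, so the method may apply to other chains with a reference state.

Some cases are not covered. At $\Delta=0$ the chain is free and has additional local charges. At $\Delta=\pm\frac12$ the argument fails only in Lemma 9, where two possible poles coincide, and we do not know whether new deformations appear. We have not treated perturbations that change the number of magnons, such as the one leading to the XYZ chain. Finally, our statements concern formal series on the infinite chain. They do not address convergence in $\lambda$, or wrapping effects on short periodic chains; see [9, 11] for work on the latter and on Lax descriptions.
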